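\documentclass[11pt]{article}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\HH}{\mathbb{HH}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\real}{\mathrm{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}[1][Proof]{\par\noindent\textit{#1:} }{\hfill$\Box$\par\medskip}

\begin{document}

\title{\textbf{Symplectic structures on stacks in categories, by cutting the circle}}
\author{Claude}
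\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To\"en constructed closed $2$-forms and isotropic structures on moduli of objects from two
kinds of data: pre-Calabi-Yau structures on stacks in dg-categories, and pre-orientations on
stacks in rigid tensor dg-categories. We obtain both theorems from the functoriality of
Hochschild homology. The second is reduced to the first by showing that a pre-orientation
determines a pre-Calabi-Yau structure, and this comes down to an extra degeneracy in a bar
construction. We use neither the cobordism hypothesis nor any earlier theorem on
circle-invariant traces.
\end{abstract}

\tableofcontents

\section*{Introduction}

This note gives short proofs of the two existence theorems of \cite{to}. They concern the
derived stack $\M^{\TT}$ of objects of a stack $\TT$ in dg-categories. This need not be a mapping
stack, so the transgression of \cite{ptvv,ca} is not available. The first theorem
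(Theorem~\ref{t1} below) starts from a pre-Calabi-Yau structure, which is a circle-invariant
linear form on Hochschild homology. The second (Theorem~\ref{t2}) assumes that $\TT$ is rigid
monoidal and starts from a pre-orientation, which is just a linear form on the endomorphisms of
the unit.

In \cite{to} the two theorems have separate proofs. The second takes the trace of the monodromy
on the derived loop stack, and its difficulty is the invariance of this trace under rotation.
That invariance is a theorem of To\"en and Vezzosi \cite{tv2}, deduced from the cobordism
hypothesis in dimension one. Ayala and Francis \cite{af} later proved it independently of the
cobordism hypothesis, using factorization homology. Both proofs in \cite{to} also pass through
the equivariant HKR theorem of \cite{tv1}.

Here the first theorem is one commutative diagram. It is To\"en's argument, with the universal
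objects and descent maps removed and both assertions obtained at once. The main simplification
is in the second theorem. We form the cyclic bar construction of a rigid category with its
\emph{internal} Homs. The inclusion of the unit object induces a map which is equivariant by
construction, so we may forget the circle action to check that it is an equivalence. Since
$x^\vee\otimes y$ is the tensor product of the internal Homs from $x$ to $\one$ and from $\one$
to $y$, the circle can then be cut open at $\one$, and the resulting bar construction has an
extra degeneracy (Lemma~\ref{cut}). It follows that a pre-orientation gives a pre-Calabi-Yau
structure. This was expected, but not proved, in \cite[\S 3]{to}, and it makes the second theorem
a special case of the first. Non-degeneracy then needs to be checked only once. It is not needed
for the two theorems, but we include the computation, which \cite{to} only indicates.

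The cutting argument is a form of the classical Dennis-Waldhausen proof of Morita invariance
(see \cite[\S 6]{bm}). Equivariant maps from the Hochschild homology of a rigid category to the
endomorphisms of its unit are known \cite{af}, \cite[\S 3]{ra}. Our contribution is to run the
Morita argument while the base ring also goes around the circle, which yields the pre-Calabi-Yau
structure directly. For smooth dg-categories with left Calabi-Yau structures, existence and
non-degeneracy are proved by Brav and Dyckerhoff \cite{bd}. \\

Throughout, $k$ is a commutative $\mathbb{Q}$-algebra, and a cdga is a commutative dg-algebra
over $k$ with no cohomology in positive degrees. All constructions are derived. We write $|V|$
for the Dold-Kan space of a complex $V$.

\section{Background on Hochschild homology}

We use the following standard facts. The realization $\real(C_\bullet)$ of a cyclic object in an
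$\infty$-category, that is, the colimit of the underlying simplicial object, carries a natural
action of $S^1$ \cite[Prop.~B.5]{ns}. For a cyclic complex, the homotopy fixed points are
computed by the usual negative cyclic complex $(C[[z]],b+z\mathsf{B})$ \cite[Thm.~2.1]{ho}.

The Hochschild complex $\HH(T)$ of a dg-category $T$ over $k$ is the realization of
$$[n]\longmapsto\bigoplus_{x_0,\dots,x_n}T(x_n,x_0)\otimes_k T(x_0,x_1)\otimes_k\dots\otimes_k T(x_{n-1},x_n).$$
It is Morita invariant \cite{ke}. As $\HH(k)=k$ with the trivial action, functoriality gives a
natural map
$$\ch:\Map(k,T)\longrightarrow \Map_{S^1}(k,\HH(T))=|\HH(T)^{hS^1}|.$$
The Hochschild chain underlying $\ch(x)$ is $\id_x$.

For a cdga $A$, the complex $\HH(A)=\real(A^{\otimes(\bullet+1)})$ is a cdga with an action of
$S^1$ and an augmentation $\HH(A)\to A$. If $T$ is $A$-linear, $\HH(T)$ is an equivariant
$\HH(A)$-module. For $A$ cofibrant, the formula
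$$\varepsilon(a_0[a_1|\dots|a_n])=\tfrac{1}{n!}\,a_0\,da_1\cdots da_n,$$
with Koszul signs, defines a chain map to $\Sym_A(\Omega^1_A[1])$ which takes $\mathsf{B}$ to the de Rham
differential \cite[\S 2.3]{lo}. Keeping the $(i+2)$-forms in the coefficient of $z^i$, for all
$i\geq 0$, we get a natural map
$$\pi_2:\HH(A)^{hS^1}\longrightarrow\A^{2,cl}(A)[2]$$
to the complex of closed $2$-forms of \cite{ptvv}. We never use that $\varepsilon$ is a
quasi-isomorphism. By definition, a closed $2$-form of degree $n$ on a derived stack is a
morphism from that stack to the functor $A\mapsto|\A^{2,cl}(A)[n]|$.

\section{Stacks in dg-categories}

A \emph{stack in dg-categories} $\TT$ assigns to each cdga $A$ a small $A$-linear dg-category
$\TT(A)$, up to Morita equivalence, functorially in $A$ and with \'etale descent. No
compatibility with base change is assumed. We take $\TT(A)$ triangulated and idempotent complete,
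so that $\M^{\TT}(A):=\Map(k,\TT(A))$ is its space of objects. \\

\textbf{Calabi-Yau structures.} Let $f:\TT\to\TT'$ be a morphism of such stacks. We write
$\HH(\TT)$ for the functor $A\mapsto\HH(\TT(A))$, and $\HH(f)$ for the fibre of
$\HH(\TT)\to\HH(\TT')$. Let $\TT_f(A)(x,y)$ be the fibre of $\TT(A)(x,y)\to\TT'(A)(fx,fy)$.

\begin{df}\label{d1}
A \emph{pre-Calabi-Yau structure of dimension $d$} on $f$ is a morphism of $S^1$-equivariant
$\HH(\OO)$-modules $t:\HH(f)\to\HH(\OO)[-d]$. It is \emph{Calabi-Yau} if, for all $A$ and all
$x,y\in\TT(A)$, the composite
$$\TT(A)(x,y)\otimes_A\TT_f(A)(y,x)\to\TT_f(A)(x,x)\to\HH(f)(A)\xrightarrow{t}\HH(A)[-d]\to A[-d]$$
is a perfect duality of $A$-modules. A structure on $\TT$ is a structure on $\TT\to 0$.
\end{df}

This is the definition of \cite{to}, where $\HH(\OO)$ is written $\mathbf{DR}(\OO)$, the two being
identified there in order to define the module structures. To give $t$ is to give a
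pre-Calabi-Yau structure $t':\HH(\TT')\to\HH(\OO)[1-d]$ on $\TT'$ and a null-homotopy of its
restriction to $\HH(\TT)$. \\

\textbf{Existence of closed forms.} Let $u:\M^{\TT}\to\M^{\TT'}$ be induced by $f$. The following is
\cite[Th.~2.5]{to}.

\begin{thm}\label{t1}
A pre-Calabi-Yau structure of dimension $d$ on $f$ canonically determines
\begin{enumerate}
\item a closed $2$-form $\omega$ of degree $3-d$ on $\M^{\TT'}$;
\item a homotopy $h:u^*\omega\sim 0$, that is, an isotropic structure on $u$.
\end{enumerate}
\end{thm}

\begin{pf}
Consider the following diagram of functors from cdgas to spaces.
$$\xymatrix@C=1.6pc{
\M^{\TT}\ar[r]^-{\ch}\ar[d]_-{u} & |\HH(\TT)^{hS^1}|\ar[r]\ar[d] & \{0\}\ar[d] & \\
\M^{\TT'}\ar[r]^-{\ch} & |\HH(\TT')^{hS^1}|\ar[r]^-{t'} &
|\HH(\OO)^{hS^1}[1-d]|\ar[r]^-{\pi_2} & |\A^{2,cl}[3-d]|}$$
The left square commutes by naturality of $\ch$, and the right square by the null-homotopy
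contained in $t$. The bottom row is $\omega$, and the composite of the two squares, followed by
$\pi_2$, is $h$.
\end{pf}

\textbf{Non-degeneracy.} The rest of this section is independent of the proof of
Theorem~\ref{t2}.

\begin{cor}\label{c1}
Assume that $t$ is Calabi-Yau, and that $\M^{\TT}$ and $\M^{\TT'}$ are unions of open Artin
substacks locally of finite presentation.
\begin{enumerate}
\item The map $\mathbb{T}_u\to\mathbb{L}_{\M^{\TT}}[2-d]$ defined by $h$ is an equivalence, and
$\omega$ is non-degenerate along the image of $u$.
\item If $t'$ is Calabi-Yau, or if $\M^{\TT'}$ is an Artin $n$-stack for some $n$, then $\omega$ is
symplectic and $h$ is Lagrangian.
\end{enumerate}
\end{cor}

The second case of (2) contains \cite[Cor.~2.6]{to}. It is asserted in \cite{to} that $t'$ is
always Calabi-Yau when $t$ is. This holds only on the image of $f$, as the example
$0\to\mathrm{Perf}$ with $t=0$ shows, so some hypothesis is needed in (2).

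We shall test forms on highly connected square-zero extensions, which the next lemma allows.

\begin{lem}\label{yon}
Let $K$ be a field and $\N$ the $\infty$-category of perfect $K$-complexes with cohomology in
degrees $\leq -m$. The functor $L\mapsto\Map(L,-)|_{\N}$ is fully faithful on perfect complexes,
and $\wedge^2L\simeq\lim_{L\to N}\wedge^2N$, where $N$ ranges over $\N$.
\end{lem}

\begin{pf}
On reduced functors $G$ with $G(N)\simeq\Omega G(N[1])$, looping is an equivalence, inverse to
precomposition with $[1]$. We may therefore shift two given complexes until both lie in $\N$, and
apply the Yoneda lemma. Taking one of them to be a shift of $K$ gives $L\simeq\lim_{L\to N}N$.
The index category has binary products, so
$\lim N\otimes N\simeq\lim_{N_1}\lim_{N_2}N_1\otimes N_2\simeq L\otimes L$. Finally $\wedge^2$ is a
natural retract of the tensor square.
\end{pf}

\begin{pf}[Proof of Corollary~\ref{c1}]
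It suffices to work at a point $x\in\M^{\TT}(K)$ with $K$ a field. Let $E\to E'$ be the morphism of
dg-algebras over $K$ from the endomorphisms of $x$ to those of $fx$, and let $F$ be its fibre. Let
$L$ and $L'$ be the cotangent complexes at $x$ and $fx$. All five complexes are perfect.

Let $N$ be a finite-dimensional complex in $\N$, and put $B=K\oplus N$. We take $m\geq 1$ so large
that $|E[1]\otimes N|$, $\Map(L,N)$ and their analogues for $E'$, $L'$ are always connected. Steps
(b) and (c) are natural in the algebra $E$, and are applied to the morphism $E\to E'$.

\smallskip
(a) \emph{Base change.} Let $E_B$ and $F_B$ be the analogues of $E$ and $F$ for the image $x_B$ of
$x$ in $\TT(B)$. The maps $K\to B\to K$ give retractions $E_B\otimes_BK\to E$ and
$F_B\otimes_BK\to F$. These preserve the perfect pairings, so they are injective on cohomology,
and hence are equivalences. Thus $E\otimes B\to E_B$ becomes an equivalence after $\otimes_BK$,
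and so is one, since $N^2=0$. The same holds for $F$, and therefore for $E'$.

\smallskip
(b) \emph{Tangent complexes.} Let $\CC$ be the dg-category whose objects are the cocycles
$\xi\in Z^1(E\otimes N)$, the morphisms from $\xi$ to $\xi'$ being $E\otimes B$ with differential
$a\mapsto\delta a+\xi'a-(-1)^{|a|}a\xi$. Every $\xi$ is a coboundary $\delta\alpha$, and
$1-\alpha$ is then an isomorphism from $0$ to $\xi$. So $\CC$ is quasi-equivalent to the algebra
$E\otimes B$, and $\xi$ defines a deformation $x_\xi\in\M^{\TT}(B)$ of $x$.

Now replace $N$ by $N\otimes C^*(\Delta^\bullet)$, using normalized cochains. This does not change
the homotopy type of $N$, and the cocycles $\xi$ then form the space $|E[1]\otimes N|$. We get a
natural map
$$|E[1]\otimes N|\longrightarrow\Map(L,N).$$
On loop spaces it sends $\alpha\in|E\otimes N|$ to the automorphism $1-\alpha$ of $x_B$, and this
is an equivalence by (a). Both spaces being connected, the map is an equivalence. By
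Lemma~\ref{yon}, the triangle $\mathbb{T}_u\to\mathbb{T}_{\M^{\TT}}\to u^*\mathbb{T}_{\M^{\TT'}}$
at $x$ is $F[1]\to E[1]\to E'[1]$.

\smallskip
(c) \emph{The Chern character to second order.} Consider
$$p:\HH(E\otimes B/K)\longrightarrow\HH(E/K)\otimes\HH(B/K)\longrightarrow\HH(E/K)\otimes\Sym^2(N[1]).$$
The first map is the Alexander-Whitney map. The second is the $2$-form component of
$\varepsilon$, followed by the projection $\Omega^1_B\to N$. Explicitly, it sends
$1[n_1|n_2]$ to $\frac12n_1n_2$, and kills chains of other lengths and chains with a leading
factor in $N$.

Extend $p$ to $\HH(\CC/K)$ by the usual insertion formula (see \cite[\S 2.4]{pp})
$$a_0[a_1|\dots|a_n]\longmapsto\sum\pm\, a_0[\xi_0|\dots|\xi_0|a_1|\xi_1|\dots|a_n|\xi_n|\dots|\xi_n],$$
where $\xi_i$ is the object between $a_i$ and $a_{i+1}$, inserted any number of times. The sum is
finite modulo chains with three or more factors in $N$, which $p$ kills. It is a chain map:
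multiplying $a_i$ by a neighbouring $\xi$ produces the twisted differential, and
$\delta\xi=\xi^2=0$ removes the other terms. The chain $\ch(x_\xi)=\id_\xi$ goes to
$1\pm1[\xi]\pm1[\xi|\xi]$, and only the last term survives $p$. Hence
\begin{equation}\label{sq}
p(\ch(x_\xi))=\pm\tfrac12\,\xi^2,
\end{equation}
the square being taken in the algebra $E\otimes\Sym(N[1])$. This is an equality of chains, natural
in $(E,N,\xi)$. As in (b), it therefore holds over the whole space $|E[1]\otimes N|$.

\smallskip
(d) \emph{The pairing.} Let $t'_0:\HH(E'/K)\to K[1-d]$ be the reduction of $t'$ along
$\HH(K)\to K$. It comes with a null-homotopy on $\HH(E/K)$. Since $t$ is natural and
$\HH(\OO)$-linear, the restriction of $t'$ to
$\HH(E'\otimes B)=\HH(E')\otimes_{\HH(K)}\HH(B)$ is obtained from its value over $K$ by extension
of scalars, and so is the null-homotopy. Hence the $2$-form underlying $\omega$, pulled back along
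a deformation $\xi'$ of $fx$ and projected to $\wedge^2N[3-d]$, is
$(t'_0\otimes\id)\,p(\ch(x_{\xi'}))$. Likewise $h$ is given by the null-homotopy applied to
$p(\ch(x_\xi))$.

By (\ref{sq}) and Lemma~\ref{yon}, the pair $(\omega,h)$ at $x$ is thus, up to a non-zero scalar,
the symmetrized product followed by $t'_0$ and its null-homotopy. Symmetrizing changes nothing, as
$ab$ and $\pm ba$ are naturally homotopic in $\HH(E/K)$, through $a[b]$. So the pairing
$E[1]\otimes F[1]\to K[2-d]$ defined by $h$ is a non-zero multiple of the pairing of
Definition~\ref{d1}, and it is perfect.

\smallskip
The pair $(\omega,h)$ maps the triangle $F[1]\to E[1]\to E'[1]$ to its shifted dual. The first two
components of this map are the equivalence just obtained and its transpose. Hence the third, which
is given by $\omega$, is an equivalence as well. This proves (1).

If $t'$ is Calabi-Yau, apply (1) to $\TT'\to0$, whose isotropic structure is $\omega$ itself, up to
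sign. If $\M^{\TT'}$ is an $n$-stack, every $y\in\TT'(K)$ is zero, because
$\pi_{j+1}(\M^{\TT'}(K),y\oplus y[j])$ contains $H^0(\TT'(K)(y,y))$ for all $j\geq1$. So every
field-valued point lies in the image of $u$, and (1) applies again.
\end{pf}

\section{Stacks in rigid tensor dg-categories}

From now on each $\TT(A)$ is a symmetric monoidal $A$-linear dg-category in which every object has
a dual. Transition functors and morphisms of stacks are symmetric monoidal. We call such a $\TT$
\emph{rigid}. \\

\textbf{Orientations.} Put $\h(\TT)(A)=\TT(A)(\one,\one)$. For $f:\TT\to\TT'$, let $\h(f)$ be the
fibre of $\h(\TT)\to\h(\TT')$.

\begin{df}\label{d2}
A \emph{pre-orientation of dimension $d$} on $f$ is a morphism of $\OO$-modules
$or:\h(f)\to\OO[-d]$. It is an \emph{orientation} if, for all $A$, $x$ and $y$, the composite
$$\TT(A)(x,y)\otimes_A\TT_f(A)(y,x)\to\TT_f(A)(x,x)\xrightarrow{tr}\h(f)(A)\xrightarrow{or}A[-d]$$
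is a perfect duality.
\end{df}

As before, $or$ induces a pre-orientation of dimension $d-1$ on $\TT'$. Since $\HH(A)$ is a cdga
with an action of $S^1$, the value $\h(\TT)(\HH(A))$ of the functor $\h(\TT)$ on it is an
equivariant $\HH(A)$-module.

\begin{prop}\label{trace}
For $\TT$ rigid there is a morphism of $S^1$-equivariant $\HH(A)$-modules
$$\tau:\HH(\TT(A))\longrightarrow\h(\TT)(\HH(A)),$$
natural in $A$ and $\TT$. The composite
$\TT(A)(x,x)\to\HH(\TT(A))\to\h(\TT)(\HH(A))\to\h(\TT)(A)$ is naturally homotopic to the trace.
\end{prop}

\textbf{Cutting the circle.} To let the base ring vary, we work in the $\infty$-category $\V$ of
pairs $(B,v)$, where $B$ is a cdga and $v\in\mathrm{Ind}\,\TT(B)$. A morphism $(B,v)\to(B',v')$
consists of a map $B\to B'$ and a map $v_{B'}\to v'$, where $v_{B'}$ is the image of $v$ in
$\mathrm{Ind}\,\TT(B')$. It is \emph{cocartesian} if $v_{B'}\to v'$ is an equivalence. We use three
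formal properties of $\V$.
\begin{itemize}
\item It is symmetric monoidal for
$(B,v)\boxtimes(B',v')=(B\otimes B',\,v_{B\otimes B'}\otimes v'_{B\otimes B'})$.
\item The realization of a simplicial object $(B_\bullet,v_\bullet)$ is
$(B,\real((v_\bullet)_B))$, where $B=\real(B_\bullet)$ \cite[\S 4.3.1]{lu}. The functors $(-)_B$
preserve colimits, so a realization of cocartesian morphisms is cocartesian.
\item The functor $\Gamma(B,v)=(B,\mathrm{Hom}(\one,v))$, with values in pairs consisting of a cdga
and a module, is lax symmetric monoidal. Realizations of such pairs are computed on underlying
complexes.
\end{itemize}

Fix $A$ and put $R=\HH(A)$. Let $X$ be a finite pointed set with a pointed map to
$(\M^{\TT}(A),\one)$. For $x,y\in X$ put $[x,y]=(A,x^\vee\otimes y)\in\V$. Internal Homs form an
enriched category (\cite[Thm.~7.4.7]{gh}, \cite[Prop.~6.3.1]{hi}), so the $[x,y]$ are the morphism
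objects of a category with object set $X$, enriched in $\TT(A)$ and hence in $\V$. This category is
terminal among enriched categories acting on the objects $x\in X$. It is therefore natural in $X$,
and natural under tensor functors, which preserve $x^\vee\otimes y$. Applying $\Gamma$ to it gives
back the dg-category $\TT(A)|_X$ with object set $X$.

Its cyclic bar construction is the cyclic object of $\V$
$$C_n(X)=\bigoplus_{x_0,\dots,x_n\in X}[x_n,x_0]\boxtimes[x_0,x_1]\boxtimes\dots\boxtimes[x_{n-1},x_n],$$
the sum being taken in $\mathrm{Ind}\,\TT(A^{\otimes(n+1)})$. The face $d_i$ composes at $x_i$. No
higher coherence has to be checked, here or in the next proof. Indeed, an enriched category with
object set $X$ is an algebra over an ordinary coloured operad. All our operators are made of its
operations and of permutations of factors, and the identities between them hold in that operad.

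For $X=\{\one\}$ we have $C_\bullet(X)=(A^{\otimes(\bullet+1)},\one)$. Its realization is
$(R,\one)$, with the action coming from the action on $R$.

\begin{lem}\label{cut}
The equivariant map $(R,\one)=\real\,C_\bullet(\{\one\})\to\real\,C_\bullet(X)$, which lies over
the identity of $R$, is an equivalence.
\end{lem}

\begin{pf}
We may forget the action. Consider the simplicial object
$$P_n(X)=\bigoplus_{x_0,\dots,x_n\in X}[\one,x_0]\boxtimes[x_0,x_1]\boxtimes\dots\boxtimes[x_{n-1},x_n]\boxtimes[x_n,\one],$$
where again $d_i$ composes at $x_i$. It is augmented to $[\one,\one]=(A,\one)$, and inserting
$\id_{\one}$ on the left is an extra degeneracy. Hence $\real\,P_\bullet(X)=(A,\one)$.

Composing the last factor with the first defines a simplicial map $P_\bullet(X)\to C_\bullet(X)$.
It is cocartesian in each degree, because the composition
$(x_n^\vee\otimes\one)\otimes(\one^\vee\otimes x_0)\to x_n^\vee\otimes x_0$ is an equivalence. Its
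realization
$$(A,\one)\longrightarrow\real\,C_\bullet(X)$$
is therefore cocartesian over $A\to R$. It is also natural in $X$. The map in the statement thus
compares two cocartesian lifts of $A\to R$ with the same source, and is an equivalence.
\end{pf}

\begin{pf}[Proof of Proposition~\ref{trace}]
The lax monoidal structure of $\Gamma$ maps the cyclic complex of $\TT(A)|_X$ to
$\Gamma C_\bullet(X)$. Taking realizations and using Lemma~\ref{cut}, we get a morphism of
equivariant $R$-modules
$$\HH(\TT(A)|_X)\longrightarrow\real\,\Gamma C_\bullet(X)\longrightarrow\Gamma\,\real\,C_\bullet(X)\simeq\Gamma(R,\one)=\h(\TT)(R),$$
natural in $X$, $A$ and $\TT$.

We define $\tau$ as the colimit of these maps over $X$, and must check that its source is
$\HH(\TT(A))$. The complex $\HH(\TT(A)|_X)$ depends only on the image of $X$ in
$\pi_0\M^{\TT}(A)$. The functor sending $X$ to this image is cofinal in the poset of finite subsets
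containing $\one$. Indeed, the $X$ whose image contains a given subset form a non-empty category
with binary coproducts, which is weakly contractible. As $\HH$ commutes with filtered unions, the
claim follows.

Finally, pushing forward along $R\to A$ replaces $\boxtimes$ by the tensor product of $\TT(A)$ in
$C_\bullet(X)$. The summand $[\one,x]\otimes[x,\one]$ of degree one then has two faces. One is the
equivalence with $[x,x]$, and the other is the evaluation map to $[\one,\one]=\one$. This is a
natural homotopy between $[x,x]\to(\real\,C_\bullet(X))_A\simeq\one$ and the evaluation, and
$\Gamma$ of the evaluation is the trace.
\end{pf}

\textbf{Existence of closed forms.} The following statement contains \cite[Th.~3.7]{to}.

\begin{thm}\label{t2}
Let $f:\TT\to\TT'$ be a morphism of rigid stacks. A pre-orientation of dimension $d$ on $f$
canonically determines a pre-Calabi-Yau structure of dimension $d$ on $f$, with the same pairings.
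In particular, it determines
\begin{enumerate}
\item a closed $2$-form $\omega$ of degree $3-d$ on $\M^{\TT'}$;
\item a homotopy $h:u^*\omega\sim 0$, that is, an isotropic structure on $u$.
\end{enumerate}
\end{thm}

\begin{pf}
Evaluate $or$ on the cdga $\HH(A)$, and let $t$ be the composite
$$\HH(f)(A)\xrightarrow{\ \tau\ }\h(f)(\HH(A))\xrightarrow{\ or\ }\HH(A)[-d].$$
The second map is $\HH(A)$-linear, and it is equivariant because $or$ is natural in the cdga. So $t$
is a pre-Calabi-Yau structure. By the last assertion of Proposition~\ref{trace}, and the naturality
of $or$ along $\HH(A)\to A$, its pairings are those of Definition~\ref{d2}. Now apply
Theorem~\ref{t1}.
\end{pf}

Corollary~\ref{c1} now gives the following, which contains \cite[Cor.~3.8]{to}.

\begin{cor}\label{c2}
Assume that $or$ is an orientation, and that $\M^{\TT}$ and $\M^{\TT'}$ are unions of open Artin
substacks locally of finite presentation. If the induced pre-orientation on $\TT'$ is an
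orientation, or if $\M^{\TT'}$ is an Artin $n$-stack for some $n$, then $\omega$ is symplectic and
$h$ is Lagrangian.
\end{cor}

In this situation the $2$-form underlying $\omega$ is the trace pairing, up to a constant, as it is
in \cite{to}. The argument does not require a comparison of our closed structure on it with the one
coming from \cite{tv2}, and we have not made one.

\section{Application: flat connections}

Let $Y$ be a smooth variety of dimension $n$, not necessarily proper, over a field of characteristic
zero. Pantev and To\"en \cite{pt} consider the morphism of rigid stacks which restricts perfect
complexes with flat connection from $Y$ to its formal boundary. They equip it with a
pre-orientation of dimension $2n$, and then appeal to \cite{to} for a closed $2$-form of degree
$3-2n$ and an isotropic structure. Theorem~\ref{t2} supplies both, and shows in addition that they
come from a pre-Calabi-Yau structure of dimension $2n$ on the restriction functor. The moduli stacks
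in this example are not Artin stacks in general, so Corollary~\ref{c2} does not apply to them. Their
non-degeneracy is studied in \cite{pt}.

\end{document}
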